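\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\bind}{\mathfrak{B}}
\newcommand{\eps}{\epsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Analyticity of the ground state in non-relativistic QED at arbitrary coupling}
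\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study atoms and molecules in non-relativistic QED, with or without spin and without infrared regularization. We prove that the ground state and its energy are analytic in the coupling constant near every real value, however large, at which the electrons are bound and the ground state multiplicity is locally constant. The potential need not be rotation invariant. The condition on the multiplicity is necessary for analyticity of the ground state projection. It holds automatically at a non-degenerate ground state and at a Kramers doublet, and it can fail only on a closed countable subset of the binding region. For spinless hydrogen we obtain real analyticity on the whole real axis.
\end{abstract}

\section{Introduction}

The ground state energy of an atom coupled to the quantized radiation field lies at the bottom of the continuous spectrum. The perturbation theory of Rellich and Kato therefore says nothing about its dependence on the coupling constant $g$. Hasler and Herbst \cite{HH11a} proved that the ground state and its energy are nevertheless analytic in a small disc around $g=0$. They assume spinless electrons, a rotation invariant potential, and a non-degenerate atomic ground state.

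In this paper we remove the restriction to small $g$, and we allow spin, degeneracy, and potentials without rotation invariance. Let $g_0$ be any real coupling at which the ground state energy lies below the ionization threshold. The main result, Theorem \ref{thm:main}, is an alternative: either the ground state projection and the energy extend analytically to a complex disc around $g_0$, or the multiplicity is strictly smaller at all other real $g$ near $g_0$. In the second case the projection is not even continuous, so the theorem identifies its points of analyticity in the binding region exactly. For spinless hydrogen every real $g$ is such a point, and the energy is real analytic in the fine structure constant $\alpha$ on $(0,\infty)$ (Corollary \ref{cor:hyd}). At $g_0=0$ we also recover the uniform estimates of \cite{HH11a}, now for molecules and with spin (Theorem \ref{thm:weak}).

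Let us compare this with earlier work. Analyticity at weak coupling was proved under an infrared condition by Griesemer and Hasler \cite{GH09}. It is also known for the spin-boson model \cite{HH11c,BDH19} and for the energy of Nelson models \cite{AH12}. Hasler and Lange \cite{HL18,HL22} treat degenerate ground states at weak coupling, under an infrared condition, when the degeneracy is lifted at second order or is protected by a symmetry. Differentiability of the energy in $\alpha$ near $\alpha=0$, to any finite order, is proved in \cite{HH11b}. At arbitrary coupling, existence of a ground state is due to Griesemer, Lieb and Loss \cite{GLL01,LL03}, and uniqueness for spinless particles without the Pauli principle is due to Hiroshima \cite{H00}. Imura, Izumi, Matsuzawa and Sasaki \cite{IIMS26} recently obtained analyticity beyond weak coupling for explicitly diagonalizable quadratic Hamiltonians, such as the dipole approximation with a harmonic potential. They name analyticity at larger coupling in massless models as an open problem.

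The proof removes an infrared cutoff scale by scale, as in Pizzo's method \cite{P03,BFP06}, and takes a Schur complement at each scale, as in the renormalization analysis of Bach, Fr\"ohlich and Sigal \cite{BFS98b}. It also uses three familiar devices: the identity $2(p+gA)=i[H,x]$ \cite{BFS99}, a localizing potential \cite{BFS98a,G04}, and an overlap bound on the multiplicity \cite{BFS98a}. The new ingredient is a factorization of the soft photon interaction through the Hamiltonian of the remaining system, valid for complex $g$. It makes the photon energy, instead of $g$, the small parameter. Degeneracy is handled by a matrix counterterm, in the spirit of Moser's modifying terms \cite{M67}.

The result has three limitations. It gives no explicit radius of convergence. We do not know whether the countable exceptional set is always discrete. Finally, in contrast to \cite{HH11a}, we use minimal coupling, so the term quadratic in $A$ cannot be omitted.

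\section{Model and Statement of Results}

Let $\FF$ be the bosonic Fock space over $L^2(\R^3\times\Z_2)$. We suppress the polarization index, so that $\int dk$ includes a sum over it, and we denote the real transversal polarization vectors by $\varepsilon(k)$. The field energy is $H_f=\int dk\,|k|a^*(k)a(k)$. Given a cutoff function $\kappa$ and $\sigma\ge0$, put $\kappa_\sigma=\kappa1_{|k|\ge\sigma}$ and
\[
A_\sigma(x)=\int\frac{dk\,\kappa_\sigma(k)}{\sqrt{2|k|}}\,\varepsilon(k)\big[e^{-ik\cdot x}a^*(k)+e^{ik\cdot x}a(k)\big],\qquad B_\sigma=\operatorname{curl}A_\sigma .
\]
The particle space $\HH_{\rm at}$ is $L^2(\R^3;\C^q)^{\otimes N}$, or its symmetric or antisymmetric subspace, with $q\in\{1,2\}$. The spin operator of the $j$-th particle is $s_j$, with $s_j=0$ if $q=1$. On $\HH=\HH_{\rm at}\otimes\FF$ we consider, for $\beta\in\R$,
\begin{equation}\label{eq:H}
H_{g,\beta,\sigma}=\nu(g)\sum_{j=1}^N\big(p_j+gA_\sigma(\beta x_j)\big)^2+\mu(g)\sum_{j=1}^Ns_j\cdot B_\sigma(\beta x_j)+\lambda(g)V+H_f .
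\end{equation}

\medskip\noindent{\bf Hypothesis (H)}
\begin{itemize}
\item[(i)] $\kappa$ is real, even, measurable and bounded, and $\int|k|\kappa(k)^2dk<\infty$.
\item[(ii)] $V$ is a real, permutation invariant function on $\R^{3N}$, and $|V|$ is infinitesimally form bounded with respect to $-\Delta$.
\item[(iii)] $\nu,\lambda,\mu$ are real valued and real analytic on an open interval $I$, and $\nu>0$.
\end{itemize}

The model of \cite{HH11a} has $q=1$, $\nu=\lambda=1$, $\mu=0$ and $\kappa=1_{|k|\le\Lambda}$. The Wick ordering used there subtracts $g^2$ times a bounded continuous function of $\sigma$, which affects none of our statements. The functions $\nu$ and $\lambda$ let us treat the dependence on $\alpha$ as well.

We define \eqref{eq:H} as a form on $\QQ=D(G^{1/2})$, where $G=-\Delta+H_f+1$. It is closed and sectorial for $g$ in a complex neighborhood of $I$, see Appendix A. We write $T[\varphi,\psi]$ for a form, put $T[\psi]=T[\psi,\psi]$, and identify bounded forms on $\QQ$ with operators in $\BB(\QQ,\QQ^*)$. For real $g$ let
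\begin{align*}
E_{\beta,\sigma}(g)&=\inf\spec H_{g,\beta,\sigma},\qquad d_{\beta,\sigma}(g)=\dim\ker\big(H_{g,\beta,\sigma}-E_{\beta,\sigma}(g)\big),\\
\Sigma_{\beta,\sigma}(g)&=\lim_{M\to\infty}\inf\big\{H_{g,\beta,\sigma}[\psi]:\ \psi\in\QQ,\ \|\psi\|=1,\ \psi=0\text{ for }|x|<M\big\}.
\end{align*}
The \emph{binding region} is
\[
\bind_\beta=\{g\in I:\ E_{\beta,0}(g)<\Sigma_{\beta,0}(g)\}.
\]
This is the usual binding condition. Its cluster formulation (see \cite{G04} for the equivalence) was verified in \cite{LL03} for all $\alpha$, for atoms and molecules whose total nuclear charge exceeds $N-1$, with a smooth cutoff.

Put $d_{\min}=2$ if $q=2$ and $N$ is odd, and $d_{\min}=1$ otherwise. For real $g$ every eigenvalue has multiplicity at least $d_{\min}$, by Kramers' theorem (Appendix A).

Let $D_r(g_0)$ be the open disc of radius $r$ around $g_0$. For real $g_0$ we say that \emph{the ground state is analytic on $D_r(g_0)$ with multiplicity $d$} if there are analytic functions $E$, $\Psi$, $P$ on $D_r(g_0)$, with values in $\C$, $\BB(\C^d,\QQ)$ and $\BB(\HH)$, such that:
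\begin{itemize}
\item $\Psi(g)$ is injective and $H_{g,\beta,\sigma}\Psi(g)=E(g)\Psi(g)$;
\item $P(g)$ is a projection onto $\ran\Psi(g)$, and $P(g)^*=P(\bar g)$;
\item for real $g$, $E(g)=E_{\beta,\sigma}(g)$ and $\ran P(g)$ is the whole ground state space.
\end{itemize}

\begin{theorem}\label{thm:main}
Assume (H) and let $\beta\in\R$. The set $\bind_\beta$ is open, and $1\le d_{\beta,0}<\infty$ on it. Let $g_0\in\bind_\beta$ and $d=d_{\beta,0}(g_0)$. Then there is an $r>0$ such that, for $\sigma=0$, exactly one of the following holds.
\begin{itemize}
\item[(a)] The ground state is analytic on $D_r(g_0)$ with multiplicity $d$.
\item[(b)] $d_{\beta,0}(g)<d$ for all real $g$ with $0<|g-g_0|<r$.
\end{itemize}
The points $g_0$ of type (b) form a countable, relatively closed subset of $\bind_\beta$.

If $d=d_{\min}$, then (a) holds, and $r$ can be chosen so that it holds for all $\sigma\in[0,r]$, with $E,\Psi,P$ bounded in $(g,\sigma)$ and continuous in $\sigma$.
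\end{theorem}

Around $g_0=0$ the radius can be chosen independently of $\beta$ and $\sigma$. The next theorem contains Theorem 1 of \cite{HH11a}.

\begin{theorem}\label{thm:weak}
Assume (H) with $I=\R$, $\nu=\lambda=1$ and $\mu(g)=\mu_0g$. Suppose that the bottom of the spectrum of $H_{\rm at}=-\Delta+V$ is an isolated eigenvalue of multiplicity $d_{\min}$. Then there is an $r>0$ such that the ground state is analytic on $D_r(0)$ with multiplicity $d_{\min}$ for all $\beta\in\R$ and $\sigma\ge0$. The functions $E,\Psi,P$ are bounded in $(g,\beta,\sigma)$ and continuous in $\sigma$. The radius and the bounds are uniform for $\mu_0$ in bounded sets.
\end{theorem}

\begin{corollary}\label{cor:hyd}
Assume (H) with $N=1$, $V=-1/|x|$, $\lambda>0$, and $\kappa$ radial with compact support. Let $\beta\ne0$ and $\sigma=0$. Then $\bind_\beta=I$. If $q=1$, then the ground state energy, the ground state projection, and a normalized ground state are real analytic on all of $I$. In particular this holds for
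\begin{align*}
&(p+gA_0(x))^2-|x|^{-1}+H_f, && g\in\R,\\
&(p+\alpha^{3/2}A_0(\alpha x))^2-|x|^{-1}+H_f, && \alpha>0\quad\text{(after the dilation $y=\alpha x$)},\\
&(p+\alpha^{1/2}A_0(x))^2-\alpha|x|^{-1}+H_f, && \alpha>0 .
\end{align*}
\end{corollary}

The second family is the scaling of \cite{BFP06,HH11a}. In the third family binding fails at $\alpha=0$, and Barbaroux and Vugalter \cite{BV10} showed that the energy is not analytic there. By the corollary this is its only singular point on $[0,\infty)$.

\section{Analytic Perturbation Theory}

The Taylor coefficients around $g_0$ can be computed by ordinary perturbation theory. Suppose that $d=d_{\min}$ in Theorem \ref{thm:main}, and let $\sigma>0$ be small. The photons with $|k|<\sigma$ decouple, and by Lemma \ref{lem:ess} the ground state energy of the remaining system is an isolated eigenvalue. The Taylor series of $E$ and $P$ at $g_0$ are then the Rayleigh--Schr\"odinger series of \cite[Ch.~VII]{K}. By Theorem \ref{thm:main} and Cauchy's formula, their $n$-th coefficients are bounded by $Cr^{-n}$ uniformly in $\sigma$. As $\sigma\downarrow0$ they converge to the coefficients of the model without infrared cutoff.

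Alternative (b) does occur, and it can destroy the analyticity of the energy.

\begin{example}
Take two electrons with spin, the helium potential, $\kappa=1_{|k|\le1}$, $\nu=\lambda=1$, $\beta=\sigma=0$ and $\mu(g)=\mu_0g$. The singlet and triplet sectors are invariant, and the spin term vanishes on singlets. The lowest singlet and triplet energies of $H_{\rm at}$ and its ionization threshold satisfy $e_s<e_t<\Sigma_{\rm at}$, by the Perron--Frobenius and Zhislin theorems. By Theorem \ref{thm:weak} the lowest singlet energy $E_s(g)$ of \eqref{eq:H} is analytic on an interval $(-r,r)$ independent of $\mu_0$.

Let $f(u)\le0$ be the bottom of the spectrum of $T_u=u(s_1+s_2)\cdot B_0(0)+H_f$ on triplets. A fixed trial state shows that $f(u)\to-\infty$ as $u\to\infty$. Choose $u_1$ with $e_t+f(u_1)<e_s$, and put $g=u/\mu_0$. As $\mu_0\to\infty$, the Hamiltonian converges in $\BB(\QQ,\QQ^*)$ to $H_{\rm at}+T_u$, uniformly for $u\in[0,u_1]$. Hence the energies and thresholds converge uniformly. The limit has energy $\min(e_s,e_t+f(u))$ and threshold at least $\Sigma_{\rm at}+f(u)$.

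For large $\mu_0$ we therefore have $[0,u_1/\mu_0]\subset\bind_0\cap(-r,r)$. The ground state energy equals $E_s$ near $0$ and is smaller than $E_s$ at $u_1/\mu_0$. So it is not real analytic on this interval.
\end{example}

\section{Outline of the Proof}\label{sec:outline}

In Section \ref{sec:soft} we factorize the interaction with the photons of energy below $\rho$. In Section \ref{sec:gap} we deduce, for real $g$, that the system without these photons has a cluster of $d$ eigenvalues followed by a gap of order $\rho$. This system then plays the role of the unperturbed atom. In Section \ref{sec:ren} we restore the soft photons for complex $g$, adding a $d\times d$ counterterm $Z$ that keeps the cluster degenerate. In Section \ref{sec:main} we show that $Z$ vanishes exactly where the multiplicity equals $d$. Since $Z$ is analytic, the alternative follows.

Both theorems are proved at once. \emph{Case I} is the situation of Theorem \ref{thm:main}, with $\beta$ and $g_0\in\bind_\beta$ fixed. \emph{Case II} is that of Theorem \ref{thm:weak}, with $g_0=0$. Constants $c,C>0$ may change from line to line. In Case II they do not depend on $\beta$ or $\sigma$, and they depend on $\mu_0$ only through a bound for $|\mu_0|$.

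For $\rho\ge0$ let $\HH^\rho$ be the tensor product of $\HH_{\rm at}$ with the Fock space of the photons with $|k|\ge\rho$. Let $G_\rho$ and $\QQ^\rho$ be the analogues of $G$ and $\QQ$ on $\HH^\rho$. For $\tau<\rho$, the space $\HH^\tau$ is the tensor product of $\HH^\rho$ with the Fock space of the photons with $\tau\le|k|<\rho$. We extend vectors from $\HH^\rho$ to $\HH^\tau$ by tensoring with the vacuum, and operators and forms by tensoring with the identity.

Finally, $H^\rho$ is the restriction of the form $H_{g,\beta,\max(\sigma,\rho)}$ to $\QQ^\rho$. For real $g$ we put
\[
E^\rho=\inf\spec H^\rho=E_{\beta,\max(\sigma,\rho)}(g),\qquad\wh H^\rho=H^\rho-E^\rho .
\]

\section{Soft Photons}\label{sec:soft}

The binding condition enters only through the following lemma, whose proof follows \cite{G04}. Write $e_0=E_{\beta,0}(g_0)$.

\begin{lemma}\label{lem:U}
There are a function $U=C1_{|x|\le M}$ and constants $c_0>0$ and $0<r_0\le\min(1,c_0/2)$ with the following property. Let $\PP=\{\beta\}\times[0,r_0]$ in Case I and $\PP=\R\times[0,\infty)$ in Case II. For $(\beta,\sigma)\in\PP$, $|g-g_0|\le r_0$ and $|z-e_0|\le c_0$,
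\begin{equation}\label{eq:coer}
\re\,(H_{g,\beta,\sigma}-z+U)\ge c_0G .
\end{equation}
If $g$ is also real, then $|E_{\beta,\sigma}(g)-e_0|\le c_0/2$ and $\Sigma_{\beta,\sigma}(g)\ge E_{\beta,\sigma}(g)+c_0$.
\end{lemma}

\begin{proof}
In Case II we have $0\in\bind_\beta$, because $H_{\rm at}\ge e_0+c(1-P_{\rm at})$ with a projection $P_{\rm at}$ of finite rank. So in both cases $H=H_{g_0,\beta,0}$ satisfies $H\ge e_0+c$ on vectors supported in $|x|\ge M/2$, for some $M$.

Take smooth radial functions with $j_1^2+j_2^2=1$, $j_1=1$ for $|x|\le M/2$, and $j_2=1$ for $|x|\ge M$. The IMS formula gives
\[
H-e_0\ge cj_2^2-\nu(|\nabla j_1|^2+|\nabla j_2|^2)\ge c-U
\]
for a suitable $U$. A convex combination with \eqref{eq:A1} gives $H-e_0+U\ge3c_0G$ for some $c_0>0$. The continuity statements of Appendix A now yield \eqref{eq:coer} and the bound on $E_{\beta,\sigma}$, for small $r_0$. The last claim is \eqref{eq:coer} with $z=E_{\beta,\sigma}(g)$.
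\end{proof}

From now on $(\beta,\sigma)\in\PP$, $g\in D_{r_0}(g_0)$ and $z\in D_{c_0}(e_0)$. We call a Banach space valued function \emph{regular} if it is analytic in $(g,z)$ and norm continuous in $\sigma$. Put
\[
\gamma(g)=|g|+|\mu(g)|,\qquad w(t)=\min(t,1/t)^{1/3},\qquad\eta(\rho)=\rho^{1/2}+w(|\beta|\rho),
\]
with $w(0)=0$. For $\rho\le1$ we have
\begin{equation}\label{eq:eta}
\eta(\rho)\le(1+|\beta|^{1/3})\rho^{1/3},\qquad\sup_{\beta\in\R}\sum_{n\ge0}\eta(2^{-n}\rho)\le C .
\end{equation}

\begin{theorem}\label{thm:fact}
Let $0\le\tau<\rho\le r_0$. Let $h$ be the energy of the photons with $\tau\le|k|<\rho$, and put $b=(h+\rho)^{1/2}$ and $L=H^\rho-z$. There are operators $\Gamma,\wt\Gamma$ and a form $\Theta$ such that, on $\QQ^\tau$,
\begin{equation}\label{eq:fact}
H^\tau-z=L+h+L\Gamma+\wt\Gamma^*L+\Theta .
\end{equation}
The operators $G_\rho^{1/2}\Gamma b^{-1}$, $(G_\rho^{1/2}\wt\Gamma b^{-1})^*$ and $b^{-1}\Theta b^{-1}$ are regular. Their norms are at most $C\gamma(g)\eta(\rho)$, with $C$ independent of $\tau,\rho,g,z$ and $(\beta,\sigma)\in\PP$.
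\end{theorem}

Here $L\Gamma$ and $\wt\Gamma^*L$ denote the forms $L[\varphi,\Gamma\psi]$ and $L[\wt\Gamma\varphi,\psi]$.

\begin{proof}
\emph{Step 1: expansion.} Let $\pi_j=p_j+gA_{\max(\sigma,\rho)}(\beta x_j)$, and let $\pi_j^*$ be the same expression with $\bar g$. Let $A_j^s$ and $B_j^s$ be the parts of $A_\sigma(\beta x_j)$ and $B_\sigma(\beta x_j)$ with $\tau\le|k|<\rho$. By \eqref{eq:A0},
\[
\|\pi_jG_\rho^{-1/2}\|+\|\pi_j^*G_\rho^{-1/2}\|\le C,\qquad\|A_j^sb^{-1}\|\le C\rho^{1/2},\qquad\|B_j^sb^{-1}\|\le C\rho^{3/2}.
\]
Expanding the square in \eqref{eq:H}, we get
\begin{gather*}
H^\tau-z=L+h+W+\nu g^2\sum_j(A_j^s)^2+\mu\sum_js_j\cdot B_j^s,\\
W[\varphi,\psi]=2\nu g\sum_j\langle\pi_j^*\varphi,A_j^s\psi\rangle=2\nu g\sum_j\langle A_j^s\varphi,\pi_j\psi\rangle .
\end{gather*}
The two expressions for $W$ agree because $A_j^s$ is divergence free and commutes with the field in $\pi_j$. Since $b\ge\rho^{1/2}$, the quadratic term and the spin term satisfy the bound required of $\Theta$. For $W$ we have
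\begin{equation}\label{eq:W}
\|G_\rho^{-1/2}Wb^{-1}\|+\|b^{-1}WG_\rho^{-1/2}\|\le C|g|\rho^{1/2}.
\end{equation}

\emph{Step 2: localization.} By \eqref{eq:coer}, $R=(L+U)^{-1}$ maps $(\QQ^\rho)^*$ to $\QQ^\rho$ with norm at most $1/c_0$. It commutes with $h$, so $RU$ and $R^*U$ preserve $\QQ^\tau$. From $1=LR+UR$ and $1=RL+RU$ we obtain
\[
W=L(RW)+(URWR)L+URWRU .
\]
By \eqref{eq:W}, $RW$ is an admissible contribution to $\Gamma$, and $R^*W^*R^*U$ is one to $\wt\Gamma$.

It remains to treat $URWRU$. Let $v=2\nu\sum_j\pi_j$, and let $A^\flat$ be the part of $A_\sigma(0)$ with $\tau\le|k|<\rho$ and $|\beta k|\le1$. Then
\begin{align}
URWRU={}&g\sum_{l=1}^3URv_lRU\otimes A_l^\flat\nonumber\\
&+\int_{\tau\le|k|<\rho}\frac{dk\,\kappa_\sigma(k)}{\sqrt{2|k|}}\big[T_-(k)\otimes a^*(k)+T_+(k)\otimes a(k)\big],\label{eq:split}
\end{align}
where
\[
T_\pm(k)=2\nu g\,UR\sum_j\big(e^{\pm i\beta k\cdot x_j}-1_{|\beta k|\le1}\big)\,\varepsilon(k)\cdot\pi_j\,RU .
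\]

\emph{Step 3: the dipole term.} Let $f(x)$ be a bounded, real, permutation invariant Lipschitz function. Then
\[
fR-Rf=R[L,f]R,\qquad i[L,f]=\nu\sum_j(\pi_j\cdot\nabla_jf+\nabla_jf\cdot\pi_j),
\]
and the last form has norm at most $C\|\nabla f\|_\infty$ on $\QQ^\rho$. Take $f=\min(|x|,m)$ and let $m\to\infty$. Since $U$ has compact support, we obtain
\begin{equation}\label{eq:decay}
\|\,|x|R^*U\|\le C .
\end{equation}
Next let $X=\sum_jx_j$, take $f=\max(-m,\min(X_l,m))$, and let $m\to\infty$. Dominated convergence gives the first equality in
\[
URv_lRU=iU(X_lR-RX_l)U=iL\,(RUX_lRU)-i(URX_lUR)\,L .
\]
For the second, insert $1=LR+UR$ to the left of $UX_lRU$ and $1=RL+RU$ to the right of $URX_lU$. The two terms $URUX_lRU$ cancel.

The operator $UX_l$ is bounded, and $\|A^\flat b^{-1}\|\le C\rho^{1/2}$. Hence the first term of \eqref{eq:split} gives admissible contributions to $\Gamma$ and $\wt\Gamma$.

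\emph{Step 4: the remainder.} We claim that
\begin{equation}\label{eq:T}
\|T_\pm(k)\|\le C|g|\,w(|\beta k|).
\end{equation}
Put $\xi=\pm\beta k$. For $|\xi|\le1$ the claim follows from \eqref{eq:decay} and $|e^{i\xi\cdot x_j}-1|\le|\xi||x|$.

For $|\xi|>1$ we bound $t=e^{i\xi\cdot x_j}\varepsilon(k)\cdot\pi_j$ as a form on $D(G_\rho^{1/2})$, disregarding the statistics. By transversality the two factors of $t$ commute, so $tG_\rho^{-1/2}$ and $G_\rho^{-1/2}t$ are bounded uniformly in $\xi$. Let $\Pi$ be the projection onto $|p_j|\le m:=|\xi|^{1/3}/3$. Since $\|(1-\Pi)G_\rho^{-1/2}\|\le1/m$, the form $t-\Pi t\Pi$ has norm at most $C/m$.

In $\Pi t\Pi$ the term containing $p_j$ vanishes, because $|\xi|>2m$. In the term containing the field, only photon momenta $k'$ with $|\xi\pm\beta k'|\le2m$ contribute. As $|k|\le1$, we have $|\beta|\ge|\xi|$. So these $k'$ lie in two balls of radius at most $|\xi|^{-2/3}$, over which $\int|k'|^{-2}dk'\le C|\xi|^{-2/3}$. By the first bound in \eqref{eq:A0}, the form $\Pi t\Pi$ has norm at most $C|\xi|^{-1/3}$. This proves \eqref{eq:T}.

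We have $\int_0^\rho w(|\beta|u)^2du\le3\rho\,w(|\beta|\rho)^2$. By the Cauchy--Schwarz inequality, the integral in \eqref{eq:split} is therefore bounded as a form by
\[
C|g|\,w(|\beta|\rho)\,\rho^{1/2}\big(\|h^{1/2}\varphi\|\|\psi\|+\|\varphi\|\|h^{1/2}\psi\|\big)\le C|g|\,\eta(\rho)\|b\varphi\|\|b\psi\| .
\]
We include it in $\Theta$.

All contributions are built from $R$, $\pi_j$, the coefficients $g,\nu,\mu$ and the coupling functions. These are regular in the norms used above, which gives the asserted regularity.
\end{proof}

\section{The Spectral Gap}\label{sec:gap}

In this section $g$ is real.

\begin{lemma}\label{lem:comp}
There is a constant $C_1$ with the following property. If $0\le\tau<\rho\le r_0$ and $C_1\gamma(g)\eta(\rho)\le\delta\le1/20$, then $|E^\tau-E^\rho|\le\delta\rho$ and
\begin{equation}\label{eq:comp}
(1-\delta)(\wh H^\rho+h)-2\delta\rho\le\wh H^\tau\le(1+\delta)(\wh H^\rho+h)+2\delta\rho .
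\end{equation}
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:fact} with $z=E^\rho$, so that $0\le L=\wh H^\rho\le CG_\rho$. By the Cauchy--Schwarz inequality, $|L[\psi,\Gamma\psi]|\le C\gamma\eta\,L[\psi]^{1/2}\|b\psi\|$, and likewise for $\wt\Gamma$. Hence
\[
\pm(H^\tau-E^\rho-L-h)\le\delta(L+h+\rho).
\]
Since $\inf\spec(L+h)=0$, both claims follow.
\end{proof}

\begin{lemma}\label{lem:overlap}
Let $\rho_n=2^{-n}\rho_0$ with $\rho_0\le r_0$, and let $C_1\gamma(g)\eta(\rho_n)\le\delta_n\le1/20$ for all $n$. Let $h_{<n}$ be the energy of the photons with $|k|<\rho_n$. Every normalized ground state $\psi$ of $H_{g,\beta,\sigma}$ satisfies
\[
(\wh H^{\rho_n}+h_{<n})[\psi]\le3\delta_n\rho_n,\qquad\dist(\psi,\HH^{\rho_n})^2\le6\sum_{m\ge n}\delta_m .
\]
\end{lemma}

\begin{proof}
The first bound is \eqref{eq:comp} with $\tau=0$. It shows that the expected number of photons with $\rho_{m+1}\le|k|<\rho_m$ is at most $3\delta_m\rho_m/\rho_{m+1}=6\delta_m$. Summing over $m\ge n$ gives the second bound.
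\end{proof}

The existence statement in the next theorem is essentially that of \cite{GLL01}. We need the gap, which for small coupling is familiar from \cite{BFP06}.

\begin{theorem}\label{thm:gap}
Let $g\in\bind_\beta$, $\sigma=0$ and $d=d_{\beta,0}(g)$. Then $1\le d<\infty$. There are a constant $C$ and a sequence of values $\rho\downarrow0$ for which $\wh H^\rho$ has exactly $d$ eigenvalues in $[0,C\rho^{4/3}]$, counted with multiplicity, and the rest of its spectrum lies in $[\rho/2,\infty)$.
\end{theorem}

\begin{proof}
We use Case I with $g_0=g$. By \eqref{eq:eta}, the two preceding lemmas apply with $\rho_n=2^{-n}\rho_0$ and $\delta_n=C\rho_n^{1/3}\le1/20$, if $\rho_0$ is small. Let $m_j(T)$ denote the $j$-th min-max value of $T$, and put
\[
\ell_j(n)=\min\big(m_j(\wh H^{\rho_n})/\rho_n,\,1\big).
\]
Take $\rho=\rho_n$ and $\tau=\rho_{n+1}$. Then $h\ge\rho_{n+1}$ on the complement of its vacuum, so
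\[
\min\big(m_j(\wh H^{\rho_n}+h),\rho_{n+1}\big)=\min\big(m_j(\wh H^{\rho_n}),\rho_{n+1}\big).
\]
Thus \eqref{eq:comp} implies
\[
\big|\ell_j(n+1)-\min(2\ell_j(n),1)\big|\le5\delta_n .
\]
If $\ell_j(n)\ge10\delta_n$, then $\ell_j(n+1)\ge\min(\frac32\ell_j(n),\frac34)\ge10\delta_{n+1}$. Hence for each $j$ there are two possibilities: either $\ell_j(n)<10\delta_n$ for all $n$, or $\ell_j(n)\ge3/4$ for all large $n$.

The first possibility holds for $j=1$. By Lemma \ref{lem:ess} in Appendix B, $\liminf_j\ell_j(0)\ge2/3>10\delta_0$, so the second holds for large $j$. By monotonicity in $j$, the first holds exactly for $j\le d'$, where $1\le d'<\infty$. This proves the spectral statement for $\rho=\rho_n$ and large $n$, with $d'$ in place of $d$.

It remains to show that $d'=d$. For large $n$ let $\mathcal N_n\subset\HH^{\rho_n}\subset\HH$ be the span of the first $d'$ eigenvectors. For a unit vector $\psi\in\mathcal N_n$ and $\tau<\rho_n$, \eqref{eq:comp} gives
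\begin{equation}\label{eq:13}
\wh H^\tau[\psi]\le13\delta_n\rho_n .
\end{equation}
With $\tau=\rho_{n+1}$ we get $\dist(\psi,\mathcal N_{n+1})^2\le52\delta_n$. The two spaces have the same finite dimension, so the orthogonal projections of $\HH$ onto them differ by at most $(52\delta_n)^{1/2}$ in norm. These projections therefore converge to a projection of rank $d'$, with range $\mathcal N$.

By \eqref{eq:13} with $\tau=0$ and the lower semicontinuity of closed forms, $\mathcal N$ consists of ground states. Conversely, Lemma \ref{lem:overlap} and the gap show that $\dist(\psi,\mathcal N_n)\to0$ for every ground state $\psi$. So $\mathcal N$ is the ground state space.
\end{proof}

The function $\kappa_\sigma$ also satisfies (H)(i). By Lemma \ref{lem:U} we may apply Theorem \ref{thm:gap} with $\kappa_\sigma$ in place of $\kappa$. Together with Kramers' theorem this gives
\begin{equation}\label{eq:exist}
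d_{\beta,\sigma}(g)\ge d_{\min}\qquad\text{for all real }g\in D_{r_0}(g_0)\text{ and }(\beta,\sigma)\in\PP .
\end{equation}

\section{Renormalization}\label{sec:ren}

We return to complex $g$. Fix $\rho_0,r\in(0,r_0]$ and a real $E_*$ with $|E_*-e_0|\le c_0/2$. Put
\[
\mathcal D=D_r(g_0)\times D_{\rho_0/8}(E_*),\qquad\rho_n=2^{-n}\rho_0,\qquad\HH_n=\HH^{\rho_n},\qquad\QQ_n=\QQ^{\rho_n}.
\]
Let $h_n,b_n,\Gamma_n,\wt\Gamma_n,\Theta_n$ be the objects of Theorem \ref{thm:fact} for $\rho=\rho_n$ and $\tau=\rho_{n+1}$.

Suppose we are given an isometry $J_0:\C^d\to\HH_0$ and a self-adjoint operator $K_0$ on $\HH_0$ with form domain $\QQ_0$, kernel $\ran J_0$, and $K_0\ge\frac12\rho_0(1-J_0J_0^*)$. Let $J_n$ and $J$ be $J_0$ regarded as a map into $\HH_n$ and into $\HH$. Put $P_n=J_nJ_n^*$, $K_{n+1}=K_n+h_n$ and $K=K_0+\sum_nh_n$. Then
\begin{equation}\label{eq:Kgap}
K_nP_n=0,\qquad K_n\ge\tfrac12\rho_n(1-P_n).
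\end{equation}

For a form $T$ on $\QQ_n$ and $t\ge0$, let $\|T\|_t\in[0,\infty]$ be the least constant such that
\[
|T[\varphi,\psi]|\le\|T\|_t\,\|(K_n+t)^{1/2}\varphi\|\,\|(K_n+t)^{1/2}\psi\| .
\]
On $\QQ$ we use $K$ in place of $K_n$. Note that $\|T\|_t\le t^{-1}\|T\|_1$ for $0<t\le1$. For operators on $\HH_n$ we use the Banach algebra norm
\[
\tn{S}=\max\big(\|S\|,\ \|(K_n+1)^{1/2}S(K_n+1)^{-1/2}\|\big).
\]
None of these norms increases under extension to $\HH_{n+1}$ or $\HH$.

\medskip\noindent{\bf Hypothesis (R)} There are numbers $\delta_n>0$ with $\sum_n\delta_n\le\eps$ such that, on $\mathcal D$,
\begin{gather}
\|H^{\rho_0}-E_*-K_0\|_1\le\delta_0\rho_0,\label{eq:R1}\\
\|(K_n+1)^{1/2}\Gamma_nb_n^{-1}\|,\ \ \|(K_n+1)^{1/2}\wt\Gamma_nb_n^{-1}\|,\ \ \|b_n^{-1}\Theta_nb_n^{-1}\|\ \le\ \delta_n .\label{eq:R2}
\end{gather}
Here $\beta$ is fixed, $\sigma$ ranges over an interval, and $K_0,J_0,E_*,\delta_n$ do not depend on $(g,z,\sigma)$.

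\begin{theorem}\label{thm:ren}
There are absolute constants $\eps_0,C>0$ such that the following holds if (R) is satisfied with $\eps\le\eps_0$. There are regular functions $Z:\mathcal D\to\C^{d\times d}$ and $\Psi:\mathcal D\to\BB(\C^d,\QQ)$, and for each $(g,z,\sigma)$ a linear map $\CC:\C^{d\times d}\to\BB(\QQ,\QQ^*)$, such that
\begin{equation}\label{eq:eig}
(H_{g,\beta,\sigma}-z)\Psi=\CC(Z)\Psi .
\end{equation}
Moreover, for all $X\in\C^{d\times d}$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
\|Z-(E_*-z)\|\le C\eps\rho_0,\qquad\|(K+1)^{1/2}(\Psi-J)\|\le C\eps,\\
\|\CC(X)-J_0XJ_0^*\otimes1\|_1\le C\eps\|X\| .
\end{gathered}
\end{equation}
\end{theorem}

\begin{proof}
All constants in this proof are absolute.

\emph{Step 1: the counterterm.} Define forms on $\QQ_n$ by
\[
\CC_0(X)=J_0XJ_0^*,\qquad\CC_{n+1}(X)=\CC_n(X)+\CC_n(X)\Gamma_n+\wt\Gamma_n^*\CC_n(X),
\]
and put $L_n(X)=H^{\rho_n}-z-\CC_n(X)$. This recursion is chosen so that \eqref{eq:fact} survives the addition of the counterterm:
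\begin{equation}\label{eq:rec}
L_{n+1}(X)=L_n(X)+h_n+L_n(X)\Gamma_n+\wt\Gamma_n^*L_n(X)+\Theta_n .
\end{equation}
By \eqref{eq:R2}, $\|\CC_{n+1}(X)-\CC_n(X)\|_1\le2\delta_n\|\CC_n(X)\|_1$. Hence, for small $\eps$,
\begin{equation}\label{eq:C}
\|\CC_n(X)-\CC_0(X)\|_1\le(e^{2\eps}-1)\|X\|\le3\eps\|X\|,
\end{equation}
and $\CC_n(X)$ converges in $\BB(\QQ,\QQ^*)$ to a limit $\CC(X)$.

\emph{Step 2: the induction hypothesis.} Let $\eps^{(n)}=\sum_{m<n}\delta_m$. We construct matrices $Z_n$, operators $S_n,\wt S_n$ on $\HH_n$ and forms $M_n$ on $\QQ_n$. The functions $Z_n,S_n,\wt S_n^*,M_n$ will be regular, and the following will hold.
\begin{itemize}
\item[(1)] $\tn{S_n-1}\le4\cdot10^4\eps^{(n)}$ and $\tn{\wt S_n-1}\le4\cdot10^4\eps^{(n)}$.
\item[(2)] $\|M_n-K_n\|_0\le\frac14+10^4\eps^{(n)}$. In particular $M_nP_n=P_nM_n=0$.
\item[(3)] The form $\wh M_n=\wt S_n^*L_n(Z_n)S_n$ equals $M_n$ if $n\ge1$, and $\|\wh M_0-M_0\|_1\le\delta_0\rho_0$.
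\end{itemize}
For $n=0$ take $Z_0=E_*-z$, $S_0=\wt S_0=1$ and $M_0=K_0+(E_*-z)(1-P_0)$. Then (2) follows from \eqref{eq:Kgap}, and (3) is \eqref{eq:R1}.

Assume (1)--(3) for some $n$, and write $S,\wt S,\delta,\rho$ for $S_n,\wt S_n,\delta_n,\rho_n$. We take $\eps_0$ so small that $10^4\eps\le1/4$, and that (1) implies
\[
\tn{S^{\pm1}}\le2,\qquad\tn{\wt S^{\pm1}}\le2,\qquad\|\wt S^*S-1\|\le\tfrac14 .
\]

\emph{Step 3: adding a shell.} On $\QQ_{n+1}$ define
\[
M'=M_n\otimes1+\wt S^*S\otimes h_n,\qquad Y(X)=\wt S^*L_{n+1}(Z_n+X)S-M' .
\]
The two summands of $M'$ are compared with $K_n$ and with $h_n$ separately. So, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Mprime}
\|M'-K_{n+1}\|_0\le\max\big(\|M_n-K_n\|_0,\ \|\wt S^*S-1\|\big)\le\tfrac14+10^4\eps^{(n)} .
\end{equation}
By \eqref{eq:rec},
\[
Y(0)=(\wh M_n-M_n)+\wh M_n\,S^{-1}\Gamma_nS+(\wt S^{-1}\wt\Gamma_n\wt S)^*\,\wh M_n+\wt S^*\Theta_nS .
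\]
Properties (2) and (3) imply
\[
|\wh M_n[\varphi,\chi]|\le3\,\|(K_n+\rho)^{1/2}\varphi\|\,\|(K_n+1)^{1/2}\chi\|,
\]
and the same bound for $|\wh M_n[\chi,\varphi]|$. Since $S$ commutes with $b_n$, \eqref{eq:R2} gives
\[
\|(K_n+1)^{1/2}S^{-1}\Gamma_nS\psi\|\le4\delta\|b_n\psi\|,
\]
and likewise with tildes. Both $K_n+\rho$ and $b_n^2$ are bounded by $K_{n+1}+\rho$. Therefore
\begin{equation}\label{eq:Y0}
\|Y(0)\|_\rho\le\delta+12\delta+12\delta+4\delta\le30\delta .
\end{equation}
Furthermore $Y(X)=Y(0)-\wt S^*\CC_{n+1}(X)S$, and the last term has $\|\cdot\|_1$-norm at most $8\|X\|$. Thus
\[
\|Y(X)\|_\rho\le y:=2000\,\delta\qquad\text{for }\|X\|\le240\,\delta\rho .
\]

\emph{Step 4: the Schur complement.} Let $\|X\|\le240\delta\rho$, and write $Y=Y(X)$, $P=P_{n+1}$ and $\bar P=1-P$. On $\ran\bar P$ we have $K_{n+1}\ge\rho/4$, and so $K_{n+1}+\rho\le5K_{n+1}$. By \eqref{eq:Mprime}, the form $\bar M=M'+\bar PY\bar P$ satisfies
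\begin{equation}\label{eq:Mbar}
\|\bar M-K_{n+1}\|_0\le\tfrac14+10^4\eps^{(n)}+5y=\tfrac14+10^4\eps^{(n+1)}\le\tfrac12 .
\end{equation}
Hence $\bar M$ is invertible on $\ran\bar P$, with $\|K_{n+1}^{1/2}\bar M^{-1}K_{n+1}^{1/2}\|\le2$. Put
\[
u=-\bar M^{-1}\bar PYP,\qquad\wt u=-(\bar M^*)^{-1}\bar PY^*P,\qquad F(X)=J_{n+1}^*(Y+Yu)J_{n+1}.
\]
Since $M'P=PM'=0$, block multiplication gives
\begin{equation}\label{eq:schur}
(1+\wt u)^*(M'+Y)(1+u)=\bar M+J_{n+1}F(X)J_{n+1}^* .
\end{equation}
We have $\|K_{n+1}^{-1/2}\bar PYP\|\le\sqrt{5\rho}\,y$, and the same bound for $Y^*$. It follows that $\|K_{n+1}^{1/2}u\|\le2\sqrt{5\rho}\,y$ and $\|u\|\le4\sqrt5\,y$, and likewise for $\wt u$. Consequently
\begin{equation}\label{eq:u}
\tn{u}\le10y,\qquad\tn{\wt u}\le10y,\qquad\|PYu\|\le10y^2\rho .
\end{equation}

\emph{Step 5: adjusting the counterterm.} By (1) and \eqref{eq:C},
\[
\|J_{n+1}^*\wt S^*\CC_{n+1}(X)SJ_{n+1}-X\|\le C\eps\|X\| .
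\]
Together with \eqref{eq:Y0} and \eqref{eq:u} this gives, for small $\eps_0$,
\[
\|X+F(X)\|\le(30+C\eps)\,\delta\rho\le60\,\delta\rho\qquad\text{for }\|X\|\le240\,\delta\rho .
\]
The map $X\mapsto X+F(X)$ is analytic. By Cauchy's estimate it is a contraction of the ball $\|X\|\le120\delta\rho$, with constant $1/2$. Its fixed point $X_n$ satisfies $F(X_n)=0$ and $\|X_n\|\le60\delta\rho$. It is regular, being a uniform limit of regular iterates.

With $X=X_n$ we now set
\[
Z_{n+1}=Z_n+X_n,\quad S_{n+1}=S(1+u),\quad\wt S_{n+1}=\wt S(1+\wt u),\quad M_{n+1}=\bar M .
\]
Then $\tn{S_{n+1}-S_n}\le20y=4\cdot10^4\delta$, and likewise with tildes, which gives (1). Property (2) is \eqref{eq:Mbar}, and (3) is \eqref{eq:schur}. This completes the induction.

\emph{Step 6: the limit.} By the bounds on the increments, $Z_n\to Z$ and $S_nJ_n\to\Psi$ uniformly in $(g,z,\sigma)$, the latter in $\BB(\C^d,\QQ)$. The limits are regular, and \eqref{eq:bounds} holds.

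For $n\ge1$ we have $\wh M_nJ_n=0$, and $\wt S_n$ is invertible on $\QQ_n$. Hence, for $1\le m\le n$, $\varphi\in\QQ_m$ and $v\in\C^d$,
\[
\big(H_{g,\beta,\max(\sigma,\rho_n)}-z-\CC_n(Z_n)\big)[\varphi,S_nJ_nv]=0 .
\]
These forms converge in $\BB(\QQ,\QQ^*)$ as $n\to\infty$, and $\bigcup_m\QQ_m$ is dense in $\QQ$. This proves \eqref{eq:eig}.
\end{proof}

\section{Main Theorems}\label{sec:main}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:weak}]
The set $\bind_\beta$ is open by Lemma \ref{lem:U}, and $1\le d_{\beta,0}<\infty$ on it by Theorem \ref{thm:gap}. Fix a sufficiently small absolute constant $\eps\le\min(\eps_0,1/20)$.

\emph{Step 1: verification of (R).} In Case I we take $\rho_0\le r_0$ from the sequence of Theorem \ref{thm:gap} for $g_0$, and we restrict $\sigma$ to $[0,\rho_0]$. In Case II we put $d=d_{\min}$ and fix $\rho_0\le r_0$ smaller than the spectral gap of $H_{\rm at}$.

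In both cases the operator $H^{\rho_0}$ at $g=g_0$ is the same for all admitted $(\beta,\sigma)$. Call it $H_*$, and let $E_*=\inf\spec H_*$. Let $J_0$ be an isometry onto the span of its first $d$ eigenvectors, and put $K_0=(H_*-E_*)(1-P_0)$. Then $K_0$ has the properties required in Section \ref{sec:ren}. The operator $H_*-E_*-K_0$ has norm at most $C\rho_0^{4/3}$ in Case I, and it vanishes in Case II.

By \eqref{eq:A1}, $cG_{\rho_n}\le K_n+1\le CG_{\rho_n}$, with constants independent of $n$ and $\rho_0$. Let $\bar\gamma$ be the supremum of $\gamma$ on $D_r(g_0)$. Theorem \ref{thm:fact} and the Lipschitz continuity in $g$ give \eqref{eq:R1} and \eqref{eq:R2} with
\[
\delta_0=C\big(\bar\gamma\,\eta(\rho_0)+r/\rho_0+\rho_0^{1/3}\big),\qquad\delta_n=C\bar\gamma\,\eta(\rho_n)\quad(n\ge1).
\]
Here we take $C\ge C_1$, and the term $\rho_0^{1/3}$ is absent in Case II.

We now use \eqref{eq:eta}. In Case I we achieve $\sum_n\delta_n\le\eps$ by choosing first $\rho_0$ and then $r\le\rho_0$ small. In Case II we have $\bar\gamma\le Cr$, and we achieve it for all $\beta$ at once by choosing $r$ small. So Theorem \ref{thm:ren} applies. From here on all constants are absolute.

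\emph{Step 2: the candidate for the energy.} By \eqref{eq:bounds} and Rouch\'e's theorem, $z\mapsto\tr Z(g,z)$ has exactly one zero $e(g)$ in $D_{\rho_0/10}(E_*)$. It is given by
\[
e(g)=\frac1{2\pi i}\oint_{|z-E_*|=\rho_0/10}z\,\frac{\partial_z\tr Z(g,z)}{\tr Z(g,z)}\,dz .
\]
Bounded regular functions and their $z$-derivatives are jointly continuous in $(g,z,\sigma)$, by Cauchy's formula. Hence $e(g)$, $Z(g,e(g))$ and $\Psi(g):=\Psi(g,e(g))$ are bounded, analytic on $D_r(g_0)$, and continuous in $\sigma$.

\emph{Step 3: ground states are close to $\ran J$.} Let $g\in D_r(g_0)$ be real. By \eqref{eq:R1},
\[
|E^{\rho_0}-E_*|\le\eps\rho_0,\qquad(1-\eps)K_0\le\wh H^{\rho_0}+2\eps\rho_0 .
\]
Lemma \ref{lem:comp} with $\tau=0$ now gives $|E_{\beta,\sigma}(g)-E_*|\le2\eps\rho_0<\rho_0/10$.

Let $\psi$ be a normalized ground state. Lemma \ref{lem:overlap} gives $K[\psi]\le6\eps\rho_0$ and $\dist(\psi,\HH_0)^2\le6\eps$. By the gap of $K_0$ we have $\|((1-P_0)\otimes1)\psi\|^2\le12\eps$. Altogether
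\begin{equation}\label{eq:close}
\|(K+1)^{1/2}(1-JJ^*)\psi\|^2\le24\,\eps .
\end{equation}
In particular $J^*$ is injective on the ground state space, and $d_{\beta,\sigma}(g)\le d$.

\emph{Step 4: the counterterm detects the multiplicity.} We claim that, for real $g\in D_r(g_0)$,
\begin{equation}\label{eq:iff}
d_{\beta,\sigma}(g)=d\quad\Longleftrightarrow\quad Z(g,e(g))=0,
\end{equation}
and that in this case $e(g)=E_{\beta,\sigma}(g)$ and $\ran\Psi(g)$ is the ground state space.

Suppose that $d_{\beta,\sigma}(g)=d$. Then $J^*$ maps the ground state space bijectively onto $\C^d$. By \eqref{eq:close}, the inverse $\Phi$ satisfies $\|(K+1)^{1/2}(\Phi-J)\|\le C\eps^{1/2}$. Take $z=E_{\beta,\sigma}(g)$ in \eqref{eq:eig} and apply $\Phi^*$. This gives $\Phi^*\CC(Z)\Psi=0$. By \eqref{eq:bounds},
\[
\|Z\|=\|\Phi^*\CC(Z)\Psi-Z\|\le C\eps^{1/2}\|Z\| .
\]
So $Z(g,z)=0$, and therefore $z=e(g)$.

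Conversely, suppose that $Z(g,e(g))=0$. By \eqref{eq:eig} and \eqref{eq:bounds}, $\ran\Psi(g)$ is a $d$-dimensional space of eigenvectors with eigenvalue $e(g)$. A ground state $\psi$ exists by \eqref{eq:exist}, and $\Psi(g)^*\psi\ne0$ by \eqref{eq:bounds} and \eqref{eq:close}. Since $H_{g,\beta,\sigma}$ is self-adjoint, $e(g)=E_{\beta,\sigma}(g)$. Together with Step 3 this proves the claim.

\emph{Step 5: conclusion.} Suppose that $Z(g,e(g))$ vanishes identically on $D_r(g_0)$. Then $H_{g,\beta,\sigma}\Psi(g)=e(g)\Psi(g)$ on the whole disc, as forms and hence as operators. By \eqref{eq:bounds} we have $\|\Psi(\bar g)^*\Psi(g)-1\|\le1/2$. Thus
\[
P(g)=\Psi(g)\big(\Psi(\bar g)^*\Psi(g)\big)^{-1}\Psi(\bar g)^*
\]
is a projection onto $\ran\Psi(g)$ with $P(g)^*=P(\bar g)$. It is bounded, analytic in $g$ and continuous in $\sigma$. By Step 4, the ground state is analytic on $D_r(g_0)$ with multiplicity $d$.

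If $d=d_{\min}$, then $d_{\beta,\sigma}(g)=d$ for all real $g\in D_r(g_0)$, by \eqref{eq:exist} and Step 3. By \eqref{eq:iff} and the identity theorem, $Z(g,e(g))$ vanishes identically for all admitted $(\beta,\sigma)$. This proves Theorem \ref{thm:weak} and the last statement of Theorem \ref{thm:main}.

For general $d$ let $\sigma=0$. If $Z(g,e(g))$ does not vanish identically, then it has no zero in some punctured disc around $g_0$. By Step 3 and \eqref{eq:iff}, (b) holds after decreasing $r$. Clearly (a) and (b) exclude each other, and the points of type (a) form an open set. The points of type (b) with a given multiplicity form a discrete set, so there are only countably many points of type (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hyd}]
Binding follows from the argument of \cite[Theorem 3.1]{GLL01}, which we recall. Let $H_{\rm free}$ be \eqref{eq:H} without $V$. Since $V$ vanishes at infinity, $\Sigma_{\beta,0}(g)\ge\inf\spec H_{\rm free}$.

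Choose a real normalized $\phi\in C_c^\infty(\R^3)$ with $\nu\|\nabla\phi\|^2+\lambda\langle\phi,V\phi\rangle=-c<0$. For a normalized $F\in\QQ$ put $F_y=e^{-iy\cdot(p+\beta P_f)}F$, where $P_f$ is the field momentum. Translation invariance of $H_{\rm free}$ and $\int\phi\nabla\phi=0$ give
\[
\int\|\phi F_y\|^2dy=1,\qquad\int H_{g,\beta,0}[\phi F_y]\,dy=H_{\rm free}[F]-c .
\]
Hence $E_{\beta,0}(g)\le\inf\spec H_{\rm free}-c$, and $\bind_\beta=I$.

Now let $q=1$. By dilating $x$ and $k$, we see that $H_{g,\beta,0}$ is unitarily equivalent to a positive multiple of $\frac12(p+g'A_0(x))^2-\lambda'/|x|+H_f$, with a dilated cutoff function. Hiroshima's theorem \cite{H00} states that this operator has at most one ground state, up to scalar multiples, for every real $g'$. Thus $d_{\beta,0}=1$ on $I$, and Theorem \ref{thm:main}(a) holds at every point. Solving $\psi'=[P',P]\psi$ on $I$ gives a real analytic normalized ground state \cite[Ch.~II, \S4.2]{K}.

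The first family in the corollary has $\beta=\nu=\lambda=1$. For the other two take $\beta=1$, $g=\alpha^{1/2}$ and $I=(0,\infty)$. After the substitution $y=\alpha x$, the second has $\nu=g^4$ and $\lambda=g^2$. The third has $\nu=1$ and $\lambda=g^2$.
\end{proof}

\section*{Appendix A: Elementary Estimates}

We use the standard bounds
\begin{equation}\label{eq:A0}
\|a(f)\psi\|\le\big\||k|^{-1/2}f\big\|\,\|H_f^{1/2}\psi\|,\qquad\|a^*(f)\psi\|^2=\|a(f)\psi\|^2+\|f\|^2\|\psi\|^2 .
\end{equation}
The first is the Cauchy--Schwarz inequality. It also holds for $f$ with values in the bounded operators on the particle space, and $H_f$ may be replaced by the energy of the photons in the support of $f$.

By (H)(i), the operators $A_\sigma(\beta x_j)(H_f+1)^{-1/2}$ and $B_\sigma(\beta x_j)(H_f+1)^{-1/2}$ are bounded and norm continuous in $\sigma$, uniformly in $\beta$. Hence $H_{g,\beta,\sigma}\in\BB(\QQ,\QQ^*)$ is norm continuous in $\sigma$ and analytic in $g$. It is locally bounded and locally Lipschitz in $g$, uniformly in $\beta$ and $\sigma$.

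For real $g$ we have
\[
p_j^2\le2\big(p_j+gA_\sigma(\beta x_j)\big)^2+Cg^2(H_f+1),
\]
while $V$ and the spin term are infinitesimally form bounded with respect to $G$. Therefore
\begin{equation}\label{eq:A1}
cG-C\le H_{g,\beta,\sigma}\le CG,
\end{equation}
locally uniformly in $g\in I$ and uniformly in $\beta$ and $\sigma$. It follows that the form is closed and sectorial for complex $g$ near $I$. It also follows that the ground state energy depends continuously on the form in the norm of $\BB(\QQ,\QQ^*)$.

For Kramers' theorem \cite{LMS09}, identify one-photon states with transversal vector fields and let $(\theta f)(k)=-\overline{f(-k)}$. Since $\kappa$ is real and even, the second quantization of $\theta$ reverses $A_\sigma$ and $B_\sigma$ and preserves $H_f$. Time reversal of the particles reverses $p_j$ and $s_j$. The product of the two is an antiunitary symmetry of $H_{g,\beta,\sigma}$ for real $g$. Its square is $-1$ if $q=2$ and $N$ is odd, and then no eigenvalue is simple.

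\section*{Appendix B: The Essential Spectrum with Infrared Cutoff}

The following lemma is proved by the usual discretization of photon momenta, compare \cite{BFS98a}.

\begin{lemma}\label{lem:ess}
Let $g\in D_{r_0}(g_0)$ be real, $(\beta,\sigma)\in\PP$ and $0<\rho\le r_0$. Then $\inf\spec_{\rm ess}\wh H^\rho\ge2\rho/3$.
\end{lemma}

\begin{proof}
Let $H_D$ be $H^\rho$ with Dirichlet conditions on the ball $|x|<2M'$. We first show that $\inf\spec_{\rm ess}H_D\ge E^\rho+\rho$.

For each polarization, partition $\{\rho\le|k|\le m\}$ into finitely many cells of diameter at most $\rho/m$. Let $\Pi_m$ be the orthogonal projection onto the span of their indicator functions. Let $\omega_m$ equal the infimum of $|k|$ on each cell, and $|k|$ for $|k|>m$. Define $H_{D,m}$ by replacing the dispersion $|k|$ by $\omega_m$ and applying $\Pi_m$ to all coupling functions.

For $|x|\le2M'$ the coupling functions lie in a compact subset of $L^2$, on which $\Pi_m\to1$ uniformly. The number operator is bounded by $H_f/\rho$, and $|\omega_m-|k||\le|k|/m$. Thus $H_{D,m}\to H_D$ in the norm of bounded forms on the form domain of $H_D$. By \eqref{eq:A1} the convergence holds in the norm resolvent sense.

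Factorize the Fock space according to $\ran\Pi_m$ and its complement. Then $H_{D,m}=T_1\otimes1+1\otimes T_2$. The operator $T_1$ has compact resolvent, since it describes particles in a ball and finitely many oscillators. The operator $T_2$ is a free field energy, with simple eigenvalue $0$ and no other spectrum below $\rho$. So $\inf\spec_{\rm ess}H_{D,m}\ge\inf\spec H_{D,m}+\rho$. This inequality passes to the limit, and $\inf\spec H_D\ge E^\rho$.

Consequently $H_D\ge E^\rho+\frac34\rho-F$ with a bounded operator $F$ of finite rank. Choose smooth radial $j_1,j_2$ with $j_1^2+j_2^2=1$ and $|\nabla j_i|\le C/M'$, where $j_1$ is supported in $|x|<2M'$ and $j_2$ in $|x|>M'$. For large $M'$ we have $Uj_2=0$, and \eqref{eq:coer} gives $j_2\wh H^\rho j_2\ge c_0j_2^2\ge\rho j_2^2$. By the IMS formula,
\[
\wh H^\rho\ge\tfrac34\rho-C/M'^2-j_1Fj_1 .
\]
For large $M'$ the lemma follows from the min-max principle.
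\end{proof}

\begin{thebibliography}{99}

\bibitem{AH12} A. Abdesselam, D. Hasler, {\em Analyticity of the ground state energy for massless Nelson models}, Comm. Math. Phys. 310 (2012), 511--536.

\bibitem{BFP06} V. Bach, J. Fr\"ohlich, A. Pizzo, {\em Infrared-finite algorithms in QED: the groundstate of an atom interacting with the quantized radiation field}, Comm. Math. Phys. 264 (2006), 145--165.

\bibitem{BFS98a} V. Bach, J. Fr\"ohlich, I.M. Sigal, {\em Quantum electrodynamics of confined nonrelativistic particles}, Adv. Math. 137 (1998), 299--395.

\bibitem{BFS98b} V. Bach, J. Fr\"ohlich, I.M. Sigal, {\em Renormalization group analysis of spectral problems in quantum field theory}, Adv. Math. 137 (1998), 205--298.

\bibitem{BFS99} V. Bach, J. Fr\"ohlich, I.M. Sigal, {\em Spectral analysis for systems of atoms and molecules coupled to the quantized radiation field}, Comm. Math. Phys. 207 (1999), 249--290.

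\bibitem{BDH19} M. Ballesteros, D.-A. Deckert, F. H\"anle, {\em Analyticity of resonances and eigenvalues and spectral properties of the massless spin-boson model}, arXiv:1801.04021.

\bibitem{BV10} J.-M. Barbaroux, S. Vugalter, {\em Non-analyticity of the ground state energy of the Hamiltonian for hydrogen atom in non-relativistic QED}, arXiv:1006.0102.

\bibitem{G04} M. Griesemer, {\em Exponential decay and ionization thresholds in non-relativistic quantum electrodynamics}, J. Funct. Anal. 210 (2004), 321--340.

\bibitem{GH09} M. Griesemer, D. Hasler, {\em Analytic perturbation theory and renormalization analysis of matter coupled to quantized radiation}, Ann. Henri Poincar\'e 10 (2009), 577--621.

\bibitem{GLL01} M. Griesemer, E.H. Lieb, M. Loss, {\em Ground states in non-relativistic quantum electrodynamics}, Invent. Math. 145 (2001), 557--595.

\bibitem{HH11a} D. Hasler, I. Herbst, {\em Convergent expansions in non-relativistic QED: Analyticity of the ground state}, J. Funct. Anal. 261 (2011), 3119--3154, arXiv:1005.3522.

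\bibitem{HH11b} D. Hasler, I. Herbst, {\em Smoothness and analyticity of perturbation expansions in QED}, Adv. Math. 228 (2011), 3249--3299.

\bibitem{HH11c} D. Hasler, I. Herbst, {\em Ground states in the spin boson model}, Ann. Henri Poincar\'e 12 (2011), 621--677.

\bibitem{HL18} D. Hasler, M. Lange, {\em Renormalization analysis for degenerate ground states}, arXiv:1704.06966.

\bibitem{HL22} D. Hasler, M. Lange, {\em Degenerate perturbation theory for models of quantum field theory with symmetries}, arXiv:2210.16799.

\bibitem{H00} F. Hiroshima, {\em Ground states of a model in nonrelativistic quantum electrodynamics II}, J. Math. Phys. 41 (2000), 661--674.

\bibitem{IIMS26} K. Imura, S. Izumi, Y. Matsuzawa, I. Sasaki, {\em Holomorphy of the ground state and energy for bosonic quadratic Hamiltonians}, arXiv:2608.27862.

\bibitem{K} T. Kato, {\em Perturbation theory for linear operators}, Springer, Berlin, 1995.

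\bibitem{LL03} E.H. Lieb, M. Loss, {\em Existence of atoms and molecules in non-relativistic quantum electrodynamics}, Adv. Theor. Math. Phys. 7 (2003), 667--710.

\bibitem{LMS09} M. Loss, T. Miyao, H. Spohn, {\em Kramers degeneracy theorem in nonrelativistic QED}, Lett. Math. Phys. 89 (2009), 21--31.

\bibitem{M67} J. Moser, {\em Convergent series expansions for quasi-periodic motions}, Math. Ann. 169 (1967), 136--176.

\bibitem{P03} A. Pizzo, {\em One-particle (improper) states in Nelson's massless model}, Ann. Henri Poincar\'e 4 (2003), 439--486.

\end{thebibliography}
\end{document}
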